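# Hierarchical Cooperation Achieves Optimal Capacity Scaling in Line-of-Sight Networks at Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** $n$ nodes are scattered over a square whose side is $L\ge\sqrt n$ wavelengths, and each has a message for another. Propagation is in free space, so the length of a link fixes both its gain and its phase. Let $s$ be the signal-to-noise ratio between neighbors. For $s\ge1$, the total capacity is known to scale as $\min\{n,L\}$. When $s<1$ and $L<n$, the network is short of both power and spatial degrees of freedom, and the scaling law has remained open. We show that in all regimes it is $\min\{n,L,ns\}$, up to a factor $n^\epsilon$. In particular, the power can be reduced by a factor $n/L$ with no loss in scaling. The scheme is a hierarchical cooperation architecture in which two clusters reflect their observations back and forth before quantizing them. The matching bound on power transfer comes from a randomly chosen cut.

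## I. Introduction

Gupta and Kumar [1] showed that multihop relaying among $n$ nodes in the plane carries a total throughput of order $\sqrt n$ at best. Özgür, Lévêque and Tse [2] showed that cooperating nodes can do much better. In their scheme, two clusters act as the antenna arrays of a MIMO link. Feeding one array and reading the other is a smaller copy of the original communication problem, so the same scheme can handle it. This recursion gives a throughput of $n^{1-\epsilon}$, and [3] extended the analysis to all power levels. These results assume that the channel phases are independent.

In free space they are not. Franceschetti, Migliore and Minero [4] showed that a planar network $L$ wavelengths across has only about $L$ spatial degrees of freedom. Lee and Chung [5] and Özgür, Lévêque and Tse [6] then showed that hierarchical cooperation attains the scaling $\min\{n,L\}$ under line-of-sight propagation, provided that the SNR $s$ between neighbors is at least of order one.

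What happens at lower power? Running the schemes of [5], [6] in bursts gives a throughput of $s\min\{n,L\}$. When $L<n$, however, the same lack of degrees of freedom makes beamforming possible, and one may hope for more. Merzakreeva, Lévêque and Özgür developed beamforming architectures for this regime, first on the line [7] and then in the plane [8]. Haddad and Lévêque [9] determined the rate at which a common message can be broadcast to all nodes. To our knowledge, the capacity scaling for $n$ independent messages in the plane has remained open.

We determine it. For every $\epsilon>0$, the total capacity $T(n)$ satisfies, with high probability,

$$
n^{-\epsilon}\min\{n,L,ns\}\ \le\ T(n)\ \le\ n^{\epsilon}\min\{n,L,ns\}.
$$

The last two rows of the following table are the new cases.

| Regime | Schemes of [5], [6], in bursts if $s<1$ | Capacity scaling |
|---|---|---|
| $s\ge1$ | $\min\{n,L\}$ | $\min\{n,L\}$ |
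| $L\ge n$, $s<1$ | $ns$ | $ns$ |
| $L<n$, $L/n\le s<1$ | $Ls$ | $L$ |
| $L<n$, $s<L/n$ | $Ls$ | $ns$ |

To see the difficulty, take two clusters of $m$ nodes that share only $K\ll m$ spatial modes, and put $G=m/K$. The link uses energy efficiently when each *mode* has an SNR of order one. Each receiving *node* then sees an SNR of only $1/G$. If all $m$ nodes quantize and report their observations, the cooperation traffic is $G$ times the useful traffic, and such a factor is paid at every level of the hierarchy. If only $K$ nodes report, the power must go up by $G$.

Our solution is to let the channel combine the observations. The receiving cluster sends back the complex conjugate of what it heard, the first cluster does the same, and so on for a fixed number of slots. By reciprocity, each round trip applies $HH^*$ to the observations, where $H$ is the channel matrix. The $K$ modes grow, while the noise in the other directions is discarded. In the end the SNR at a typical node is close to one, and reports from $K$ nodes suffice. The beamforming gain of the low-rank channel pays for the retransmissions.

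The recursion and the use of bursts are taken from [2]. Back-and-forth amplification is due to Haddad and Lévêque [9], who used it for a common message. Repeated phase conjugation is known in acoustics as iterative time reversal [10]. What is new here is to pass $K$ independent streams through such an amplifier, in many clusters at once, with cooperation traffic small enough for the recursion. For the converse we average over cuts, a device used to control beamforming gains in multiple access and diamond channels [11], [12].

Section II describes the model. Section III gives the main result and an outline of the scheme, which is analyzed in Section IV. Section V proves the bound in terms of $L$. Sections VI and VII discuss the results and conclude.

## II. Model

Lengths are measured in wavelengths. The $n$ nodes are placed independently and uniformly in a square of side $L$, with density $\rho=n/L^2$. In slot $t$, node $k$ receives

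$$
Y_k[t]=\sum_{i\ne k}H_{ki}X_i[t]+Z_k[t],\qquad H_{ki}=\frac{e^{2\pi j r_{ki}}}{r_{ki}},
$$

where $r_{ki}$ is the distance between the two nodes and the noises are independent $\mathcal{CN}(0,1)$. Each node has average power $P$. We put $s=\rho P$.

Node $i$ has a message for node $\pi(i)$, where $\pi$ is a permutation without fixed points. A throughput $T$ is achievable if all pairs can communicate reliably at rate $T/n$. The capacity $T(n)$ is the supremum of the achievable throughputs.

Some remarks on the model and the notation:

- We assume $\sqrt n\le L\le n^\kappa$ and $0<s\le n^\kappa$ for a fixed $\kappa$. The first inequality keeps the typical spacing of the nodes above a wavelength.
- The channel is static and reciprocal. All nodes know the positions and share a phase reference.
- The upper bounds allow full-duplex operation. The scheme does not use it.
- Logarithms are to base two. The letter $C$ denotes constants that do not depend on $n$, $L$ or $s$, and $n$ is taken large. "With high probability" refers to the positions, as $n\to\infty$.

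## III. Main Result

We begin with the limit imposed by power.

**Theorem III.1.** *With high probability, for every pairing,*
$$T(n)\le C\min\{n\log n,\ ns\log^2n\}.$$

*Proof.* With probability $1-O(n^{-2})$, no two nodes are closer than $L/n^2$. Moreover, $\mathbb E[r_{ki}^{-2};\,r_{ki}\ge L/n^2]\le CL^{-2}\log n$. By Markov's inequality, with high probability,

$$
P\sum_{k\ne i}|H_{ki}|^2\le ns\log^2n. \tag{1}
$$

Let $T$ be achievable. The cutset bound [13, Thm. 15.10.1] provides a single joint law of the inputs, with $\mathbb E|X_i|^2\le P$, such that for every set of nodes $\Omega$,

$$
\frac Tn\,\big|\{i\in\Omega:\pi(i)\notin\Omega\}\big|\le I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c}). \tag{2}
$$

We omit an arbitrarily small slack in (2). Taking $\Omega$ to be one node and using (1) gives $T/n\le C\log n$.

Now let $\sigma_1,\dots,\sigma_n$ be independent fair signs and $\Omega=\{i:\sigma_i=1\}$. Given $X_{\Omega^c}$, observing $Y_k$ is equivalent to observing $\sum_{i\ne k}\sigma_iH_{ki}X_i+Z_k$. The right side of (2) is therefore at most

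$$
\sum_k\log\Big(1+\mathbb E\Big|\sum_{i\ne k}\sigma_iH_{ki}X_i\Big|^2\Big)\le \log e\,\sum_k\mathbb E\Big|\sum_{i\ne k}\sigma_iH_{ki}X_i\Big|^2 .
$$

Average over the signs. The cross terms vanish, whatever the correlation between the inputs, and the left side of (2) has mean $T/4$. The theorem follows from (1). $\square$

The main theorem says that this bound is attained until the spatial degrees of freedom run out.

**Theorem III.2.** *For every $\epsilon>0$, with high probability, for every pairing,*
$$T(n)\ge n^{-\epsilon}\min\{n,L,ns\}.$$

Put $\tau=\min\{1,L/n,s\}$, the rate we aim to give each node. Fix an integer $h\ge2$ and let $A=\lfloor n^{1/(2h+2)}\rfloor$. From here on, constants may depend on $h$.

For $l=0,\dots,h$, divide the network into squares of side $r_l=LA^{l-h}$, the *cells of level $l$*. Such a cell holds $m_l=\rho r_l^2$ nodes on average. We have $A^2\le m_0\le2A^2$, and hence $r_0\ge A$. By Chernoff's bound, with high probability every cell of every level $l$ holds between $m_l/2$ and $2m_l$ nodes, and we assume this throughout. The cells of each level fall into four *classes*, according to the parities of their row and column.

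A traffic matrix $(b_{ik})$ is *local at level $l$* if $b_{ik}=0$ unless $i$ and $k$ share a cell of level $l$. Its *load* is its largest row or column sum. We say that *level $l$ has cost $c$* if the following holds for every local matrix of load at most one. As $b\to\infty$ with $n$ fixed, $\lfloor b\,b_{ik}\rfloor$ bits can be delivered from each $i$ to each $k$ within $cb$ slots, with energy at most $Pcb$ per node, and with vanishing error probability for all contents of the messages.

We let the nodes share randomness, which can be fixed at the end to obtain a deterministic code. It is enough to bound mean energies. Indeed, we give each node twice its mean and silence it if this is exceeded, an event of vanishing probability by the law of large numbers.

The recursion rests on the following lemma.

**Lemma III.1.** *With high probability, the following holds for every $l<h$. If level $l$ has cost $c$, then level $l+1$ has cost*
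$$n^{40/h^2}\,(c+A^8/\tau).$$

Here is a rough account, in which small powers of $n$ are ignored. Call the cells of level $l+1$ *parents* and those of level $l$ *children*. Two children in a parent have $m$ nodes each and share $K=m/G$ modes. A message goes from one child to the other in three phases.

**Phase 1: Feeding the Array.** The source encodes its message into vectors with about $K$ nonzero entries, and hands one coordinate to each node of its child. This traffic is local at level $l$.

**Phase 2: Amplified MIMO Transmissions.** Each vector is transmitted and then reflected $2h$ times between the two children. This conveys about $K$ bits and takes an energy of about $1/(G\rho)$ per node.

**Phase 3: Collecting the Observations.** For each vector, about $K$ nodes quantize their last observation and send it to the destination. This traffic is again local at level $l$.

To move one bit per node, Phase 2 must be used $m/K=G$ times. This takes $G\le\max\{1,n/L\}$ slots and an energy of $1/\rho=P/s$ per node, so its cost is $1/\tau$. Phases 1 and 3 move about one bit for each useful bit, so their cost is $c$. The lemma makes this precise.

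*Proof of Theorem III.2.* We first bound the cost of level 0. Activate one class of cells at a time. In each active cell, the at most $16A^4$ ordered pairs of nodes take turns, using Gaussian codewords of energy $r_0^2$ per symbol.

The received signal has power at least $1/2$. No other active cell is closer than $r_0$, and at most $Ca$ of them lie at a distance between $ar_0$ and $(a+1)r_0$. The interference is thus at most $C\log n$, and a turn delivers $b$ bits in $Cb\log n$ slots. A node transmits in at most $4A^2$ turns, and $r_0^2=Pm_0/s$. Hence level 0 has cost $CA^4\log n/\min\{1,s\}\le A^8/\tau$.

Applying Lemma III.1 $h$ times shows that level $h$ has cost

$$
(2n^{40/h^2})^h\,A^8/\tau\le 2^hn^{44/h}/\tau .
$$

The only cell of level $h$ is the whole network, and a pairing has load one. It remains to take $h>44/\epsilon$. $\square$

## IV. Detailed Description and Performance Analysis

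This section proves Lemma III.1. Write $r=r_l$, $R=Ar$ and $m=m_l$, and define

$$
K=\min\{m,\ 1+r^2/R\},\qquad G=\frac mK,\qquad \nu=\frac m{R^2}=\frac{\rho}{A^2}.
$$

Then $1\le G\le\max\{1,\rho R\}\le1/\tau$ and $G\le n$. Our estimates will lose the small factors

$$
\eta=n^{1/h^3},\qquad\Gamma=\eta^3,\qquad\Lambda=(3\Gamma)^{2h+1}\le n^{10/h^2}.
$$

A *configuration* consists of a class of parents and an ordered pair of positions in the $A\times A$ array of children, with centers at least $R/4$ apart. In each parent $p$ of the class, it selects a sending child $S_p$ and a receiving child $D_p$. Let $H_{pq}$ be the channel matrix from $S_q$ to $D_p$.

**Lemma IV.1.** *With high probability, the following hold at every level, in every configuration, and for every $p$.*

*(a) Each row of the block matrix $[H_{pq}]_q$, and each column of each $H_{pq}$, has squared norm at most $\Gamma\nu$.*

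*(b) $\big\|\sum_qH_{pq}H_{pq}^*\big\|\le\Gamma G\nu$.*

*(c) $\operatorname{Tr}\big[(H_{pp}^*H_{pp})^{2h+1}\big]\ge K\,(G\nu/\Gamma)^{2h+1}$.*

The proof is in Appendix II. Informally, each link has about $K$ modes of gain about $G\nu$, and the other links together couple to it no more strongly. Exchanging the two positions gives another configuration, so the same estimates hold in the reverse direction.

**Lemma IV.2.** *In each configuration there is an operation lasting $2h+1$ slots, in which the nodes of every $S_p$ supply i.i.d. symbols $U_p=(U_{p,i})$ and the nodes of every $D_p$ produce discrete symbols $V_p=(V_{p,k})$, such that:*

*(a) each node spends a mean energy of at most $C\Lambda A^2/(G\nu)$;*

*(b) each $U_{p,i}$ and each $V_{p,k}$ has entropy at most $C(\log n)/G$;*

*(c) $I(U_p;V_p)\ge I_0:=K/(8\Lambda^2)$ for every $p$.*

We call this operation a *use* of the links. Independent uses form a memoryless channel from $U_p$ to $V_p$. We now build the scheme on these channels, and prove Lemma IV.2 at the end of the section.

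Consider traffic of load $b$ that is local at level $l+1$. We first arrange that all flows are long. Split each flow evenly over relays in its parent, using all nodes in those children whose centers are at least $R/4$ from the centers of both the source's child and the destination's child.

At most $2\pi(A/4+1)^2\le A^2/2$ children are excluded, so a flow has at least $A^2m/4$ relays. A parent contains at most $2A^2mb$ bits of traffic, so no node relays more than $8b$ bits. We are left with two successive traffic matrices of load at most $8b$, in which every flow joins the two children of some configuration. Each is served as follows.

**Phase 1: Feeding the Array.** A flow of $\beta$ bits is encoded into $N=\lceil2\beta/I_0\rceil$ input vectors, with an independent random codebook drawn from the law of $U_p$. The source sends the $i$-th coordinates of these vectors to node $i$ of its child. These coordinates form an i.i.d. sequence. By Lemma IV.2(b), $CN(\log n)/G$ bits describe it with vanishing error probability.

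A source serves at most $2m$ nodes, so it sends at most

$$
2m\cdot\frac{Cb}{I_0}\cdot\frac{C\log n}{G}\le C\Lambda^2b\log n
$$

bits. The flows leaving a child require at most $Cmb/I_0\le C\Lambda^2Gb$ uses in all, so a node also receives at most $C\Lambda^2b\log n$ bits. This traffic is local at level $l$, and contributes $C\Lambda^2(\log n)\,c$ to the cost.

**Phase 2: Amplified MIMO Transmissions.** The at most $4A^4$ configurations take turns. Each gets $C\Lambda^2Gb$ uses, which is enough for all of its flows. A link with nothing to send runs on dummy symbols generated at its own nodes, and their outputs are dropped. Every link thus always sees the channel of Lemma IV.2.

The phase lasts at most $CA^4\Lambda^2Gb$ slots. The mean energy of a node is at most

$$
CA^4\Lambda^2Gb\cdot\frac{C\Lambda A^2}{G\nu}\le\frac{CA^8\Lambda^3b}{\rho}=P\cdot\frac{CA^8\Lambda^3b}{s}.
$$

Since $G\le1/\tau$ and $1/s\le1/\tau$, the phase contributes $CA^8\Lambda^3/\tau$ to the cost.

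**Phase 3: Collecting the Observations.** For each flow, every node of the receiving child compresses its $N$ output symbols into $CN(\log n)/G$ bits and sends them to the destination. The count of Phase 1 applies with senders and receivers exchanged, so this phase also contributes $C\Lambda^2(\log n)\,c$.

The destination now holds the whole output of a memoryless channel that was used at no more than half its mutual information. It decodes with vanishing error probability. The number of codes involved is fixed as $b\to\infty$, so the overall error probability vanishes too. The total cost is at most

$$
C\Lambda^2(\log n)\,c+CA^8\Lambda^3/\tau\le\Lambda^4(c+A^8/\tau).
$$

Since $\Lambda^4\le n^{40/h^2}$, this proves Lemma III.1. $\square$

*Proof of Lemma IV.2.* Let $U_{p,i}$ be $+1$ or $-1$ with probability $1/(2G)$ each, and zero otherwise. Put

$$
B=G^{1/(2h)}\le A^2,\qquad g^2=\frac{B}{G\nu}.
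$$

Number the slots $t=0,\dots,2h$. The children $S_p$ transmit in even slots and the children $D_p$ in odd slots. In slot $t$, the transmitters of link $p$ hold a vector $x_{p,t}$. Both ends of the link multiply their signals by a fair sign $\sigma_{p,t}$, independent across links and slots. The receivers obtain

$$
y_{p,t}=H^{(t)}_{pp}x_{p,t}+\sum_{q\ne p}\sigma_{p,t}\sigma_{q,t}H^{(t)}_{pq}x_{q,t}+z_{p,t}, \tag{3}
$$

where $H^{(t)}_{pq}=H_{pq}$ for even $t$ and $H^{(t)}_{pq}=H_{qp}^{\mathsf T}$ for odd $t$. The transmitted vectors are

$$
x_{p,0}=\nu^{-1/2}U_p,\qquad x_{p,t+1}=g\,\overline{y_{p,t}}.
$$

After the last slot, each node of $D_p$ independently chooses to report, with probability $1/G$. If it reports, $V_{p,k}$ is its entry of $y_{p,2h}$, with real and imaginary parts rounded to neighboring integers by independent unbiased random rounding. Otherwise $V_{p,k}=0$.

*Means.* The signs of slot $t$ are independent of the inputs and of the vectors $x_{q,t}$. The sum in (3) therefore has conditional mean zero given the inputs. Each round trip multiplies the conditional mean at $D_p$ by $g^2H_{pp}H_{pp}^*$, so

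$$
\mathbb E[V_p\mid U_p]=\frac1G\,MU_p,\qquad M=g^{2h}\nu^{-1/2}(H_{pp}H_{pp}^*)^hH_{pp}.
$$

Since $B^{2h}=G$, Lemma IV.1(c) gives

$$
\|M\|_F^2\ge\frac{G}{\nu(G\nu)^{2h}}\,K\Big(\frac{G\nu}\Gamma\Big)^{2h+1}\ge\frac{G^2K}{\Lambda}. \tag{4}
$$

*Second moments.* The estimates in this paragraph hold for all links, both unconditionally and given that one specified input symbol is nonzero. Let $\Sigma_{p,t}=\mathbb E[y_{p,t}y_{p,t}^*]$. The signs remove all cross terms from (3), leaving

$$
\Sigma_{p,t}=I+\sum_qH^{(t)}_{pq}\,\mathbb E[x_{q,t}x_{q,t}^*]\,H^{(t)*}_{pq}. \tag{5}
$$

In slot 0, the inputs of variance $1/G$ contribute at most $\Gamma I$, by Lemma IV.1(b). The specified input adds at most $\Gamma I$, by the column bound in Lemma IV.1(a). Thus $\Sigma_{p,0}\preceq3\Gamma I$.

Suppose that $\Sigma_{q,t}\preceq\lambda I$ for all $q$, with $\lambda\ge1$. By (5) and Lemma IV.1(b), we get $\Sigma_{p,t+1}\preceq(1+\Gamma B\lambda)I$. By the row bound in Lemma IV.1(a), the diagonal entries of $\Sigma_{p,t+1}$ are at most $1+\Gamma B\lambda/G$. We may therefore take $\lambda=(3\Gamma)^{t+1}B^t$ in slot $t$. For all $t\le2h$, this gives

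$$
\Sigma_{p,t}\preceq\Lambda G\,I,\qquad(\Sigma_{p,t})_{kk}\le2\Lambda. \tag{6}
$$

The rounding errors have variance at most $1/2$, and the decisions to report are independent. Hence

$$
\mathbb E[V_pV_p^*]\preceq\frac{1}{G^2}\Sigma_{p,2h}+\frac{2\Lambda+1/2}{G}\,I\preceq\frac{4\Lambda}G\,I. \tag{7}
$$

*Energy and entropy.* A node spends a mean energy of at most $1/(G\nu)$ in slot 0. By (6), it spends at most $2\Lambda g^2$ in each later slot. This proves (a).

The indicator of an event of probability $1/G$ has entropy at most $\log(eG)/G$. A nonzero input takes one more bit. A reported value is a Gaussian integer with second moment at most $3\Lambda$, so its entropy is at most $C\log n$. This proves (b).

*Mutual information.* If $\zeta$ is a fair sign and $f$ is a function of $V$, then Pinsker's inequality and the Cauchy–Schwarz inequality give

$$
I(\zeta;V)\ge\frac12\,\mathbb E\big[\mathbb E(\zeta\mid V)^2\big]\ge\frac{|\mathbb E[\zeta f]|^2}{2\,\mathbb E|f|^2}.
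$$

Condition on $U_{p,i}\ne0$. Take $\zeta=U_{p,i}$ and $f=\mu_i^*V_p$, where $\mu_i$ is the $i$-th column of $M$. Then $\mathbb E[\zeta f]=\|\mu_i\|^2/G$, while (7) gives $\mathbb E|f|^2\le4\Lambda\|\mu_i\|^2/G$. Since the inputs are independent,

$$
I(U_p;V_p)\ge\sum_iI(U_{p,i};V_p)\ge\sum_i\frac1G\,I(U_{p,i};V_p\mid U_{p,i}\ne0)\ge\frac{\|M\|_F^2}{8\Lambda G^2}.
$$

Together with (4), this proves (c). $\square$

## V. Cutset Bound on the Spatial Degrees of Freedom

It remains to bound the throughput in terms of $L$. This limit is due to [4], and we include a proof for our channel model. It uses the following expansion, which is proved in Appendix I and also underlies Lemma IV.1. The count of about $r^2/d$ modes agrees with [5], [6].

**Lemma V.1.** *Let $Q$ and $Q'$ be axis-parallel squares of side $r\ge1$. Suppose that the center of $Q'$ is displaced from that of $Q$ by $d\mathbf e$, where $|\mathbf e|=1$ and $d\ge10r$. For $\eta\ge1$, put $w=r/d+1/r$ and*

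$$
\Xi=\Big\{\xi\in\tfrac1{4r}\mathbb Z^2:\ \big||\xi|^2-1\big|\le\eta/r,\quad|\xi-\mathbf e|\le\eta w\Big\}.
$$

*Then $|\Xi|\le C\eta^2(1+r^2/d)$, and there are coefficients with*

$$
|a_\xi|^2\le\frac{C}{d(d+r^2)},\qquad\sum_\xi|a_\xi|^2\le\frac C{d^2},
$$

*such that, for every $N$ and all $x\in Q$, $y\in Q'$,*

$$
\Big|\frac{e^{2\pi j|y-x|}}{|y-x|}-\sum_{\xi\in\Xi}a_\xi e^{2\pi j\xi\cdot(y-x)}\Big|\le C_N\eta^{-N}.
$$

**Theorem V.1.** *Suppose that the pairing is chosen independently of the positions. For every $\epsilon>0$, with high probability, $T(n)\le Ln^\epsilon$.*

*Proof.* Let $\Omega$ be the set of nodes in the left half of the square, and let $H$ be the channel matrix across this cut. The number of pairs going from left to right has mean $n/4$ and variance $O(n)$, so it exceeds $n/5$ with high probability. By (2),

$$
T/5\le\log\det(I+HWH^*)
$$

for some $W\succeq0$ with $\operatorname{Tr}W\le nP$.

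Consider the dyadic subsquares of the network, of sides $r=L/2,L/4,\dots$, down to a side in $[1,2)$. Call a pair of equal squares on opposite sides of the cut *separated* if their centers are at least $10r$ apart. This property passes to their subsquares. The maximal separated pairs thus index disjoint blocks of $H$.

In a maximal pair the centers are less than $22r$ apart, so there are at most $CL/r$ maximal pairs of side $r$. Take $\eta=n^{\epsilon/3}$. By Lemma V.1, each block agrees with a matrix of rank at most $C\eta^2r$, up to entries of size $C_N\eta^{-N}$.

Every entry outside these blocks belongs to a receiver within distance $23$ of the cut. Since $\rho\le1$, with high probability there are at most $L\log n$ such receivers. Therefore $H=H_0+E$, where $H_0$ has rank $J\le C\eta^2L\log n$ and the entries of $E$ are at most $C_N\eta^{-N}$.

Apply Fischer's determinant inequality to the column space of $H_0$ and its orthogonal complement:

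$$
\log\det(I+HWH^*)\le J\log\big(1+nP\|H\|_F^2\big)+nP\|E\|_F^2\log e .
$$

The first logarithm on the right is $O(\log n)$, by (1). The last term is at most one for large $N$, because $P\le n^{3\kappa}$. Hence $T\le C\eta^2L\log^2n\le Ln^\epsilon$. $\square$

Theorems III.1, III.2 and V.1 together give the scaling law stated in the introduction.

## VI. Discussions on the Model and the Results

### A. Energy per Bit

Take $s=\min\{1,L/n\}$. The network then consumes a total power of $ns/\rho$ and delivers $n^{1-\epsilon}s$ bits per slot. A bit therefore crosses the network for an energy of $n^\epsilon/\rho$, essentially the cost of one hop between neighbors. Multihop pays this cost about $\sqrt n$ times. At the same operating point, the throughput has the largest exponent allowed at any power in our range. As far as exponents are concerned, energy efficiency and spectral efficiency can be had together.

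### B. The Role of Beamforming

For $L<n$, two halves of the network can beamform to each other with a gain of about $n/L$. Bounding the flow across a straight cut by the largest singular value thus gives a power limit of about $ns\cdot n/L$. Theorem III.1 shows that independent messages cannot collect this extra factor. Across a random cut, the signals sent on one side predict the coherent part of the signals sent on the other.

Our scheme accordingly uses beamforming only to make receive cooperation cheap. The resulting throughput $ns$ is the same as under independent phases [3].

### C. Limitations

The result concerns exponents. The constants grow quickly with $h$, and we make no claim about networks of moderate size or about delay. The reflections require a static, reciprocal channel and synchronized carriers.

We have also treated only free-space attenuation. With faster attenuation, short links are cheaper than long ones, and it may pay to copy a symbol to many nodes before sending it. The scaling law for that case is not determined here.

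## VII. Conclusions

The capacity of a planar line-of-sight network scales as the smallest of three quantities: the number of nodes, the diameter in wavelengths, and the total SNR $ns$. A shortage of power and a shortage of spatial degrees of freedom do not compound. The scheme that shows this has three ingredients:

- sparse inputs and sparse reports, so that cooperation traffic is proportional to the number of modes;
- repeated phase conjugation, which lifts these modes above the noise at individual nodes;
- the recursion of [2], which serves the cooperation traffic with the same scheme in smaller cells.

## Appendix I: Plane Wave Expansion of the Channel

*Proof of Lemma V.1.* Fix a smooth function $\chi$ with compact support in $(-2,2)^2$ and equal to one on $[-1,1]^2$. Put

$$
u(v)=\frac{\chi\big((v-d\mathbf e)/r\big)}{|v|},\qquad F(v)=u(v)\,e^{2\pi j|v|}.
$$

On the support of $u$, both $|v|$ and $v\cdot\mathbf e$ lie in $[0.7d,1.3d]$. For every multi-index $\gamma$,

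$$
|\partial^\gamma u|\le C_\gamma d^{-1}r^{-|\gamma|}. \tag{8}
$$

The channel between $x\in Q$ and $y\in Q'$ is $F(y-x)$. Expand $F$ in a Fourier series on the square of side $4r$ centered at $d\mathbf e$, with coefficients

$$
a_\xi=(4r)^{-2}\int F(v)e^{-2\pi j\xi\cdot v}\,dv .
$$

Parseval's identity gives $\sum_\xi|a_\xi|^2\le C/d^2$.

On each line perpendicular to $\mathbf e$, the second derivative of $|v|-\xi\cdot v$ is $(v\cdot\mathbf e)^2/|v|^3\ge1/(Cd)$. Van der Corput's lemma [14, Ch. VIII] states that if $|\varphi''|\ge\lambda$ on an interval, then

$$
\Big|\int ue^{j\varphi}\Big|\le C\lambda^{-1/2}\Big(\sup|u|+\int|u'|\Big).
$$

Each line integral is thus at most $C/\sqrt d$, and so $|a_\xi|\le C/(r\sqrt d)$. Combined with $|a_\xi|\le C/d$, this gives the stated bound on $|a_\xi|^2$.

We now locate the large coefficients. First,

$$
(\Delta+4\pi^2)F=e^{2\pi j|v|}\Big(\Delta u+4\pi j\,\frac v{|v|}\cdot\nabla u+\frac{2\pi j\,u}{|v|}\Big).
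$$

The new amplitude satisfies (8) with an additional factor $1/r$. Applying the operator $N$ times and taking Fourier coefficients, we obtain

$$
|a_\xi|\le C_Nd^{-1}\big(r\,\big||\xi|^2-1\big|\big)^{-N}.
$$

Second, let $\theta(v)=|v|-\mathbf e\cdot v$. On the support of $u$, we have $|\nabla\theta|\le Cr/d\le Cw$. For $|\gamma|\ge2$, we have $|\partial^\gamma\theta|\le C_\gamma d^{1-|\gamma|}\le C_\gamma w^{|\gamma|}$, because $w\ge d^{-1/2}$. The derivatives of order $N$ of $ue^{2\pi j\theta}$ are therefore at most $C_Nd^{-1}w^N$. Integration by parts gives

$$
|a_\xi|\le C_Nd^{-1}\big(|\xi-\mathbf e|/w\big)^{-N}.
$$

Let $t(\xi)=\max\{r\,||\xi|^2-1|,\ |\xi-\mathbf e|/w\}$, so that $|a_\xi|\le C_Nd^{-1}t(\xi)^{-N}$. Fix $t_0\ge1$. The lattice squares centered at the points with $t(\xi)\le t_0$ lie in the intersection of an annulus of width $4t_0/r$ and a disc of radius $2t_0w$. A circle meets this disc in an arc of length at most $4\pi t_0w$, so the intersection has area at most $Ct_0^2w/r$. There are therefore at most

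$$
Ct_0^2\,rw=Ct_0^2(1+r^2/d)
$$

such points. The choice $t_0=\eta$ bounds $|\Xi|$. Summing over dyadic ranges of $t(\xi)$, and using $(1+r^2/d)/d\le1$, gives $\sum_{\xi\notin\Xi}|a_\xi|\le C_N\eta^{2-N}$ for every $N\ge3$. $\square$

## Appendix II: Singular Values of the Channel Between Clusters

We use the following form of the matrix Chernoff bound [15, Thm. 1.1]. Let $W_i$ be independent positive semidefinite matrices of dimension $D$, with $\|W_i\|\le\beta$. For $t\ge6\|\sum_i\mathbb EW_i\|$,

$$
\mathbb P\Big(\Big\|\sum_iW_i\Big\|\ge t\Big)\le D\,2^{-t/\beta}. \tag{9}
$$

Related estimates for the largest singular value were obtained in [9] by a different method.

*Proof of Lemma IV.1.* Fix a level, a configuration and a parent $p$. Condition on which child contains each node. The nodes are then independent and uniform in their children. There are only polynomially many choices of level, configuration and parent, so it suffices to bound each failure probability by an arbitrary negative power of $n$.

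The centers of the children $S_q$ lie on a square lattice of spacing $2R$. Let $d_q$ be the distance from the center of $S_q$ to that of $D_p$. Then $d_q\ge R/4\ge10r$.

*(a)* The entries of $H_{pq}$ are at most $C/d_q$, and $\sum_qd_q^{-2}\le CR^{-2}\log n$. Rows and columns thus have squared norm at most $C\nu\log n\le\Gamma\nu$.

*(b)* Apply Lemma V.1 to each pair $(S_q,D_p)$. This gives a direction $\mathbf e_q$, a set $\Xi_q$ and coefficients $a^q_\xi$, which we set to zero outside $\Xi_q$. Let $\tilde H$ be the matrix $[H_{pq}]_q$ with its entries replaced by the truncated series. The resulting error is smaller than every negative power of $n$, whereas $G\nu\ge R^{-2}\ge n^{-2\kappa}$. It is therefore enough to bound $\|\tilde H\|$.

We first bound $\omega=\max_\xi\sum_q|a^q_\xi|^2$. Fix $\xi$ and a dyadic range $d\le d_q<2d$, where $d\ge R/4$, and put $w=r/d+1/r$. If $\xi\in\Xi_q$, then $|\xi-\mathbf e_q|\le\eta w$. The centers of these children thus lie in a rectangle of length $4d$ and width $C\eta wd$. Their number is at most $C(d/R)(1+\eta wd/R)$. Since $wd=(d+r^2)/r$, their total contribution is at most

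$$
\frac{C}{d(d+r^2)}\cdot\frac dR\Big(1+\frac{\eta(d+r^2)}{rR}\Big)
=\frac C{R(d+r^2)}+\frac{C\eta}{R^2r}
\le\frac{C\eta}{R(R+r^2)}.
$$

The last step uses $R+r^2\le2Rr$. There are $O(\log n)$ dyadic ranges, so

$$
m^2\omega\le\frac{C\eta\,m^2\log n}{R(R+r^2)}\le C\eta\,G\nu\log n. \tag{10}
$$

Index vectors by $\bigcup_q\Xi_q$, a set of polynomial size. For a transmitter at $x\in S_q$ and a receiver at $y\in D_p$, put

$$
\phi(x)=\big(a^q_\xi e^{-2\pi j\xi\cdot x}\big)_\xi,\qquad\psi(y)=\big(e^{2\pi j\xi\cdot y}\big)_\xi .
$$

Let $\Phi$ be the matrix with columns $\phi(x)$. The row of $\tilde H$ belonging to $y$ is $\psi(y)^{\mathsf T}\Phi$. The exponentials are orthogonal on any square of side $4r$, and a child occupies one sixteenth of such a square. Hence

$$
\mathbb E[\phi(x)\phi(x)^*]\preceq16\operatorname{diag}\big(|a_\xi^q|^2\big),\qquad
\mathbb E\big[\overline{\psi(y)}\,\psi(y)^{\mathsf T}\big]\preceq16I .
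$$

Apply (9) to $\Phi\Phi^*=\sum_x\phi(x)\phi(x)^*$. Each term has norm at most $C/R^2$, and the mean has norm at most $32m\omega$. With the required probability,

$$
\|\Phi\|^2\le C\big(m\omega+R^{-2}\log n\big).
$$

Now condition on the transmitters, and apply (9) to $\tilde H^*\tilde H$, written as a sum over the receivers. Each term has norm at most $C\nu\log n$, by the estimate in part (a). The mean has norm at most $32m\|\Phi\|^2$. Using (10), we obtain

$$
\|\tilde H\|^2\le C\big(m^2\omega+\nu\log^2n\big)\le C\eta\,G\nu\log^2n .
$$

Since $\Gamma=\eta^3$, this proves (b).

*(c)* Nodes in the same parent are at most $\sqrt2R$ apart, so

$$
\|H_{pp}\|_F^2\ge\frac{m^2}{8R^2}=\frac{KG\nu}8 .
$$

The truncated version of $H_{pp}$ has rank at most $\min\{2m,|\Xi_p|\}$. This is at most some integer $J$ with $K\le J\le C\eta^2K$. The truncation error is negligible, so by the Eckart–Young theorem the $J$ largest squared singular values of $H_{pp}$, padded with zeros if necessary, sum to at least $KG\nu/16$. By convexity,

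$$
\operatorname{Tr}\big[(H_{pp}^*H_{pp})^{2h+1}\big]\ge J\Big(\frac{KG\nu}{16J}\Big)^{2h+1}\ge K\Big(\frac{G\nu}{\Gamma}\Big)^{2h+1}. \qquad\square
$$
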